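\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{mydef}{Definition}
\newtheorem{exa}{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{The representer theorem for a fixed kernel: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Regularizers that are nondecreasing functions of the Hilbert norm guarantee a linear representer theorem. The known converses test the regularizer against all bounded linear functionals, so they do not apply to a kernel method, which only uses point evaluations. We prove the converse when the representers are confined to any set that is connected by paths of zero area and satisfies a necessary density condition. Our characterization needs no regularity of the regularizer, and it covers every $C^1$ kernel of infinite rank with positive diagonal on a connected open set. We also prove it for every nonzero continuous integrable isotropic kernel in two or more variables, however rough. On the line it can fail: for the Mat\'ern kernel of the Sobolev space $H^s(\R^d)$, the converse holds if and only if $s>1$.
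\end{abstract}

\section{Introduction}

Many methods of estimation and learning select an element of a real Hilbert space $\cH$ by minimizing a functional
\begin{equation}\label{EJ}
J(w)=f(\langle w,p_1\rangle,\ldots,\langle w,p_\ell\rangle)+\Omega(w).
\end{equation}
The \emph{error term} $f$ and the \emph{regularizer} $\Omega$ take values in $\R\cup\{+\infty\}$, and the vectors $p_i$ are the \emph{representers} of the measurements. In a given application, only certain measurements can be made. We therefore fix a nonempty set $\cD\subset\cH\setminus\{0\}$, called the \emph{dictionary}, and a bound $m\in\{1,2,\ldots,\infty\}$. We only consider functionals (\ref{EJ}) with $p_i\in\cD$ and with finite $\ell$, $0\le\ell\le m$. Throughout, $\dim\cH\ge2$.

\begin{exa}[Unrestricted measurements]\label{XALL}
If $\cD=\cH\setminus\{0\}$, every bounded linear functional can be measured.
\end{exa}

\begin{exa}[Kernel methods]\label{XKER}
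Let $\cH$ be the reproducing kernel Hilbert space (RKHS) of a kernel $K$ on a set $\mathcal{X}$, so that $w(x)=\langle w,K_x\rangle$ with $K_x=K(x,\cdot)$. Learning from examples leads to the functionals
\begin{equation}\label{EL}
J(w)=\gamma\sum_{i=1}^{\ell}L(y_i,w(x_i))+\Omega(w).
\end{equation}
Here $\cD=\{K_x:x\in\mathcal{X}\}$ and $m=\infty$. We call this the dictionary of $K$.
\end{exa}

\begin{exa}[Interpolation]\label{XINT}
Given $w_0\in\cH$, let $f$ vanish at $(\langle w_0,p_i\rangle)_{i\le\ell}$ and equal $+\infty$ elsewhere. Then minimizing $J$ means minimizing $\Omega$ among the vectors with the same measurements as $w_0$. We call $J$ an interpolation functional.
\end{exa}

\begin{mydef}
A family $\cF$ of functionals (\ref{EJ}) with a common regularizer admits a \emph{linear representer theorem} if each member has a minimizer in the span of its own representers $p_1,\ldots,p_\ell$.
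\end{mydef}

When minimizers exist, a classical sufficient condition \cite{KW,SHS} is that $\Omega$ be \emph{radial nondecreasing}:
\begin{equation}\label{ERAD}
\Omega(w)=h(\|w\|),\qquad h:[0,\infty)\to\R\cup\{+\infty\}\ \text{nondecreasing}.
\end{equation}
Argyriou, Micchelli and Pontil \cite{AMP} proved that (\ref{ERAD}) is necessary for differentiable $\Omega$, and Dinuzzo and Sch\"olkopf \cite{DS} proved it for lower semicontinuous $\Omega$. Yu, Cheng, Schuurmans and Szepesv\'ari \cite{YCSS} removed all regularity for interpolation problems, where the exact condition is that $\|v\|<\|w\|$ implies $\Omega(v)\le\Omega(w)$. There are extensions to Banach spaces \cite{Sch1,Sch2} and to larger representing subspaces \cite{AD,DJ}.

The converses in \cite{AMP,DS,YCSS} concern Example \ref{XALL}. To learn about $\Omega$ at a vector $v$, their proofs use a measurement whose representer is a multiple of $v$. In Example \ref{XKER} this is possible only when $v$ is a multiple of a single kernel section. Those results therefore leave open whether, say, least squares with the Gaussian kernel admits a representer theorem with a continuous regularizer that is not radial. The results we know for a fixed kernel address other questions. The papers \cite{SZH,WSZ} prescribe an $\ell^p$ penalty on the coefficients and characterize the suitable kernels by a Lebesgue constant, and \cite{LLOK} characterizes Gaussian priors by a Bayesian form of the theorem.

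In this paper we show that (\ref{ERAD}) remains necessary for lower semicontinuous $\Omega$ with very small dictionaries, and we find the exact condition for arbitrary $\Omega$ (Theorem \ref{TMAIN}). It is enough that $\cD$ be connected by paths of zero area and satisfy a density condition that cannot be dropped (Theorem \ref{TTHIN}). This includes the settings of \cite{DS,YCSS}, the usual smooth kernels, and even dictionaries that consist of one short curve. For isotropic kernels on $\R^d$ with $d\ge2$, no smoothness is needed (Theorem \ref{TISO}). For the Mat\'ern and powered exponential families, we determine exactly when the converse holds (Theorem \ref{TSHARP}).

The proofs show that repeated projection onto spans of representers can turn any vector into any shorter vector of such a span. The fact that many small projections turn a vector with little loss of norm is the key step of \cite{DS}. In quantum mechanics it is a form of the Zeno effect \cite{AV}, and closed loops of projections are known to produce a holonomy \cite{AP}. Our task is to show that the loops allowed by the dictionary produce enough rotations.

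\section{A characterization of functionals that are monotone under projections}

A \emph{data subspace} is the span of finitely many, and at most $m$, elements of $\cD$; this includes $\{0\}$. Let $\cC$ be the union of all data subspaces other than $\cH$. If $\cH$ is infinite dimensional and $m=\infty$, then $\cC=\spn\cD$. We write $P_V$ for the orthogonal projection onto $V$, and $V\ominus W=V\cap W^\perp$. The property behind the representer theorem is
\begin{equation}\label{EP}
\Omega(P_Vw)\le\Omega(w)\qquad\text{for all $w\in\cH$ and all data subspaces $V$}.
\end{equation}
We will compare it with
\begin{equation}\label{EM}
\Omega(v)\le\Omega(w)\qquad\text{for all $v\in\cC$ and $w\in\cH$ with $\|v\|<\|w\|$}.
\end{equation}
A \emph{chain} is a finite, possibly empty, product of projections onto data subspaces. We write $w\reach v$ if some chain maps $w$ to $v$.

\begin{mydef}
The dictionary, with its bound $m$, is \emph{controllable} if $\cC$ is dense in $\cH$ and $w\reach v$ for all $w\in\cH$ and $v\in\cC$ with $\|v\|<\|w\|$.
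\end{mydef}

\begin{lem}\label{LORD}
For a controllable dictionary and any $\Omega$, conditions (\ref{EP}) and (\ref{EM}) are equivalent. If $\Omega$ is lower semicontinuous, they are equivalent to (\ref{ERAD}).
\end{lem}

\begin{proof}
Applying (\ref{EP}) along a chain gives (\ref{EM}). Conversely, if $P_Vw\ne w$, then $P_Vw\in\cC$ and $\|P_Vw\|<\|w\|$, so (\ref{EM}) gives (\ref{EP}). Clearly (\ref{ERAD}) implies (\ref{EM}). Finally, if $\|v\|\le\|w\|$ and $w\ne0$, then $v$ is a limit of nonzero elements of $\cC$ of norm less than $\|w\|$. Thus (\ref{EM}) and lower semicontinuity give $\Omega(v)\le\Omega(w)$, which is (\ref{ERAD}).
\end{proof}

\begin{mydef}
A continuous path in $\cH$ is \emph{thin} if its image has zero area: for every $\varepsilon>0$, it can be covered by finitely many open balls whose radii satisfy $\sum r_i^2<\varepsilon$.
\end{mydef}

Rectifiable paths are thin, and so are H\"older paths of exponent greater than $1/2$. Thinness is preserved by concatenation, restriction and Lipschitz maps.

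\begin{thm}\label{TTHIN}
Suppose that any two elements of $\cD$ are joined by a thin path in $\cD$. If $\cC$ is dense in $\cH$, then the dictionary is controllable. If $\cC$ is not dense, then some continuous regularizer satisfies (\ref{EP}) but not (\ref{ERAD}).
\end{thm}

We need three lemmas. For a data subspace $W$, put
\[
N_W(p)=\frac{p-P_Wp}{\|p-P_Wp\|}\quad(p\notin W),\qquad
\cD_W=\{\pm N_W(p):p\in\cD\setminus W\}.
\]
The map $N_W$ is Lipschitz on compact sets disjoint from $W$. Adjoining $k$ elements of $\cD_W$ to $W$ gives a data subspace, provided that $\dim W+k\le m$.

\begin{lem}\label{LSLIDE}
Let $W$ be a data subspace with $\dim W<m$, and let $e:[0,1]\to\cD_W$ be a nonconstant thin path. For every $\lambda\in[0,1)$, some chain fixes $W$ pointwise and maps $e(0)$ to $\lambda e(1)$.
\end{lem}

\begin{proof}
For $\lambda=0$, use $P_W$. Otherwise, put $s_0=0$ and $s_n=1$, take any $s_1,\ldots,s_{n-1}\in[0,1]$, and project successively onto $W+\R e(s_k)$. This chain fixes $W$ and maps $e(0)$ to $\Lambda e(1)$, where
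\begin{equation}\label{EFAC}
\Lambda=\prod_{k=1}^n\langle e(s_{k-1}),e(s_k)\rangle
=\prod_{k=1}^n\Bigl(1-\tfrac12\|e(s_k)-e(s_{k-1})\|^2\Bigr).
\end{equation}
Cover the image of $e$ by open balls with $\sum r_i^2<\varepsilon<1/2$. Since the image is connected, we can choose the $s_k$ so that each two consecutive points $e(s_k)$ lie in a common ball, and no ball is used twice. Then $\Lambda\ge1-2\varepsilon$. On the other hand, going back and forth between two nonparallel values of $e$ makes $|\Lambda|$ arbitrarily small. By repeating points, we can use the same $n$ for both choices. As $\Lambda$ is continuous on $[0,1]^{n-1}$, it takes the value $\lambda$.
\end{proof}

Now let $\dim W+2\le m$. Call a thin path $e:[0,1]\to\cD_W$ \emph{simple} if $e(s)$ and $e(t)$ are linearly independent whenever $s\ne t$. For $s<t$, let $\Pi_{st}$ be the plane spanned and oriented by the pair $(e(s),e(t))$. An \emph{elementary transport} is an orientation preserving linear isometry $\Pi_{st}\to\Pi_{st'}$ that fixes $e(s)$, or $\Pi_{st}\to\Pi_{s't}$ that fixes $e(t)$, extended by the identity on $W$. A \emph{transport} is a composition of elementary ones. Its inverse is again a transport.

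\begin{lem}\label{LROT}
Let $e$ be a simple path that is not contained in a plane.
\begin{enumerate}
\item A transport from $\Pi_{st}$ to $\Pi_{s't'}$ is a limit, on $W\oplus\Pi_{st}$, of chains that fix $W$ pointwise and map $\Pi_{st}$ into $\Pi_{s't'}$.
\item Every rotation of every plane $\Pi_{st}$ is a transport.
\end{enumerate}
\end{lem}

\begin{proof}
The elementary transport $\Pi_{st}\to\Pi_{st'}$ fixes $W'=W+\R e(s)$ and maps $N_{W'}(e(t))$ to $N_{W'}(e(t'))$. If the path $N_{W'}\circ e$ is constant between $t$ and $t'$, this is the identity. Otherwise, apply Lemma \ref{LSLIDE} to that path and let $\lambda\to1$. The other kind of elementary transport is treated in the same way, and the first claim follows by composition.

Let $\theta(s,t)\in(0,\pi)$ be the angle between $e(s)$ and $e(t)$. Describe a nonzero vector of $\Pi_{st}$ by its oriented angle $\varphi$ from $e(s)$; its oriented angle from $e(t)$ is then $\varphi-\theta(s,t)$. Changing $t$ preserves $\varphi$, whereas changing $s$ to $s'$ adds $\theta(s',t)-\theta(s,t)$ to it. Hence, for $0\le b<c\le1$, the loop of index pairs
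\[
(0,1)\to(0,c)\to(b,c)\to(b,1)\to(0,1)
\]
rotates $\Pi_{01}$ by the angle
\[
\delta(b,c)=\theta(b,c)-\theta(0,c)+\theta(0,1)-\theta(b,1).
\]
The function $\delta$ is continuous on a connected set, and $\delta(0,1)=0$. Choose $b$ with $e(b)\notin\Pi_{01}$. The triangle inequality on the sphere is strict for three independent vectors, so
\[
\lim_{c\downarrow b}\delta(b,c)=\theta(0,1)-\theta(0,b)-\theta(b,1)<0.
\]
Thus the angles of the transports of $\Pi_{01}$ onto itself form a subgroup of $\R$ that contains a nondegenerate interval, and this subgroup is $\R$. Conjugating by a transport from $\Pi_{st}$ to $\Pi_{01}$ proves the second claim.
\end{proof}

Since $\Omega$ may be discontinuous, we need to reach vectors exactly.

\begin{lem}\label{LPLANE}
Let $W$ be a data subspace with $\dim W+2\le m$. Suppose that the endpoints of a thin path in $\cD_W$ span a plane $\Pi$ that does not contain the whole path. Then $u+z\reach u+z'$ for all $u\in W$ and $z,z'\in\Pi$ with $\|z'\|<\|z\|$.
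\end{lem}

\begin{proof}
We first produce a simple path. Let $\Gamma$ be the image of the given path in the unit sphere modulo sign. It is a path connected metric space, so any two of its points are joined by an arc, that is, an injective path. Take an arc in $\Gamma$ between the two endpoints. If it leaves $\Pi$, keep it. Otherwise, follow a second arc in $\Gamma$ from a point outside $\Pi$ until it meets the first, and continue along the first to an endpoint other than the meeting point. In either case we have an arc that contains two points of $\Pi$ and a point outside $\Pi$. Lift it to the sphere. The lift lies in the union of the original image and its negative, so it is a simple path $e$ in $\cD_W$. It is not contained in a plane, and $\Pi=\Pi_{st}$ for some $s<t$.

The path $e$ leaves $\Pi$ on at least one of the intervals $(s,1]$ and $[0,t)$. In the first case put $W'=W+\R e(s)$, and in the second put $W'=W+\R e(t)$. On that interval $N_{W'}\circ e$ is nonconstant and passes through a unit vector $a\in\Pi\cap W'^\perp$. Going out and back gives a nonconstant closed thin path at $a$. By Lemma \ref{LSLIDE}, for every $\lambda\in[0,1]$ the map
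\[
M_\lambda y=y-(1-\lambda)\langle y,a\rangle a
\]
agrees with a chain on $W\oplus\Pi$.

If $z'=0$, use $P_W$. Otherwise, choose orthonormal coordinates in $\Pi$ such that $z'=(\beta,\beta)$ with $\beta>0$. Choose rotations of $\Pi$ with $Q_0z=(\alpha,\alpha)$, where $\alpha>\beta$, and with $Q_1a=(1,0)$ and $Q_2a=(0,1)$. Then
\[
\Phi(\lambda_1,\lambda_2):=Q_2M_{\lambda_2}Q_2^{-1}Q_1M_{\lambda_1}Q_1^{-1}Q_0z
=(\lambda_1\alpha,\lambda_2\alpha).
\]
By Lemma \ref{LROT}, we can replace the five rotations by chains that fix $W$ and preserve $\Pi$, changing $\Phi$ by less than $\min\{\beta,\alpha-\beta\}$ on $[0,1]^2$. The new map is continuous. Its $i$-th coordinate is less than $\beta$ when $\lambda_i=0$, and greater than $\beta$ when $\lambda_i=1$. By the Poincar\'e--Miranda theorem, such a map takes the value $(\beta,\beta)$. The corresponding chain maps $u+z$ to $u+z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TTHIN}]
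The set $\cC$ is a cone that contains a line. If it is not dense, then $\Omega(w)=\|w\|+\dist(w,\cC)$ satisfies (\ref{EP}) and is not radial. From now on, let $\cC$ be dense.

\emph{Step 1.} Let $V\ne\cH$ be a data subspace of dimension $n\ge2$. We claim that there is a data subspace $W\subset V$ of dimension $n-2$ such that Lemma \ref{LPLANE} applies to $W$ and $\Pi=V\ominus W$.

By density, there is $q\in\cD\setminus V$. Take a thin path in $\cD$ from a point of $V$ to $q$, and let $p_1$ be its last point in $V$. Complete $p_1$ to a basis $p_1,\ldots,p_n\in\cD$ of $V$. Start the path at $p_1$ and prolong it from $q$ to $p_2$. This gives a thin path $c$ in $\cD$ from $p_1$ to $p_2$, with $c(t)\notin V$ for all small $t>0$. Let $\tau>0$ be the first time at which $c$ meets $U=\spn\{p_2,\ldots,p_n\}$. Since $c(\tau)\ne0$, some $n-2$ of the vectors $p_2,\ldots,p_n$ span a subspace $W$ with $U=W+\R c(\tau)$. On $[0,\tau]$ the path $c$ avoids $W$. The path $N_W\circ c$ on that interval is thin, its endpoints span $V\ominus W$, and it leaves this plane. The claim follows.

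\emph{Step 2.} For $v\in\cC$ and $\varepsilon>0$, there are multiples $v^+,v^-$ of elements of $\cD$ such that $v^+\reach v\reach v^-$ and $\|v^+\|-\|v^-\|<\varepsilon$.

We use induction on the dimension $n$ of a data subspace $V\ne\cH$ containing $v$. The case $n\le1$ is trivial. For $n\ge2$, take $W\subset U\subset V$ as in Step 1, and write $v=u+z$ with $u\in W$ and $z\in V\ominus W$. If $z=0$, then $v\in U$. Otherwise, choose $z^+,z^-$ on the line $U\ominus W$ with norms slightly larger and slightly smaller than $\|z\|$. Then $u+z^+\reach v\reach u+z^-$. In both cases the induction hypothesis for $U$ completes the step.

\emph{Step 3.} Let $v\in\cC$ and $0<\|v\|<\|w\|$; the case $v=0$ is trivial. By density, one projection takes $w$ into $\cC$ with arbitrarily small loss of norm. By Step 2, it remains to prove that $\alpha p\reach\beta q$ for $p,q\in\cD_{\{0\}}$ and $\alpha>\beta>0$.

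If $m\ge2$ and $\dim\cH\ge3$, then $p$ and $q$ lie in a two-dimensional data subspace other than $\cH$, and Step 1 applies with $W=\{0\}$. Otherwise $\cC$ is the union of the lines spanned by elements of $\cD$, so $\cD_{\{0\}}$ is dense in the unit sphere. Divide an arc of a great circle from $p$ to $q$, of length $\theta$, into $n$ equal parts, with $n$ so large that $\alpha\cos^n(\theta/n)>\beta$. Move the division points slightly into $\cD_{\{0\}}$ and project successively onto their spans. This gives $\alpha p\reach\alpha'q$ with $\alpha'>\beta$. Since $\cD$ is not contained in a line, there is a nonconstant closed thin path in $\cD_{\{0\}}$ at $q$. Lemma \ref{LSLIDE} now gives $\alpha'q\reach\beta q$.
\end{proof}

\section{Isotropic kernels without smoothness}

The Laplace kernel $e^{-|x-y|}$ has $\|K_x-K_y\|^2\sim2|x-y|$ as $y\to x$. Moving a data point then costs a fixed fraction of the norm, however small the steps. In two or more variables we can move whole spheres of data points instead.

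By Bochner's theorem, a continuous isotropic kernel on $\R^d$ has the form
\[
K(x,y)=\int e^{i\langle\xi,x-y\rangle}\,d\rho(\xi),
\]
where $\rho$ is a finite rotation invariant measure. Let $\nu$ be the image of $\rho$ under $\xi\mapsto|\xi|$.

\begin{thm}\label{TISO}
Let $K$ be a continuous isotropic kernel on $\R^d$, $d\ge2$, and suppose that the support of $\nu$ has an accumulation point in $[0,\infty)$. Then the dictionary of $K$ is controllable.
\end{thm}

The assumption on $\nu$ holds whenever $K_0$ is integrable and nonzero, because $\rho$ then has a density.

\begin{proof}
In Steps 1--4, $\Omega$ is a lower semicontinuous function satisfying (\ref{EP}), and we prove (\ref{ERAD}). Let $\cG$ be the set of linear contractions $T$ of $\cH$ such that $\Omega(Tw)\le\Omega(w)$ for all $w$. It is closed under products and under strong limits of sequences. Since $x\mapsto K_x$ is continuous, $\cG$ contains the projection onto the closed span of $\{K_x:x\in S\}$ for every $S\subset\R^d$. We write $v\otimes v$ for the map $w\mapsto\langle w,v\rangle v$.

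\emph{Step 1: decomposition.} The correspondence $K_x\leftrightarrow e^{-i\langle\xi,x\rangle}$ identifies $\cH$ with the space of $g\in L^2(\rho)$ such that $g(-\xi)=\overline{g(\xi)}$. Let $Y_0=1,Y_1,\ldots$ be a real orthonormal basis of spherical harmonics for the uniform probability measure $d\omega$ on the unit sphere, and let $l_j$ be the degree of $Y_j$. Put
\[
\sigma_j(r)=\int Y_j(\omega)K_{r\omega}\,d\omega,\qquad\text{so that }\sigma_0(0)=K_0.
\]
By the Funk--Hecke formula (see \cite[Chapter IV]{SW}), $\sigma_j(r)$ corresponds to
\[
(-i)^{l_j}\,Y_j(\xi/|\xi|)\,b_{l_j}(r|\xi|),\qquad
b_l(t)=c_d\,t^{1-d/2}J_{l+d/2-1}(t),
\]
where $c_d>0$ and $J_{l+d/2-1}$ is the Bessel function. Hence the closed spans $\cH_j$ of $\{\sigma_j(r):r>0\}$ are mutually orthogonal. A function in $\cH$ vanishes on the sphere of radius $r$ exactly when it is orthogonal to all the $\sigma_j(r)$. It follows that $\cH=\bigoplus_j\cH_j$, that $\cH_0$ corresponds to the radial functions $g$, and that $P_{\cH_0}K_x=\sigma_0(|x|)$. We need two facts, for each fixed $j$ and $l=l_j$.

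(a) \emph{The vectors $\sigma_j(r)$, $r>0$, are linearly independent, and for $j=0$ we may include $r=0$.} Indeed, a linear relation gives $\sum_ia_ib_l(r_i\lambda)=0$ on the support of $\nu$, and hence for all $\lambda$, since $b_l$ is entire. The power series of $b_l$ has nonzero coefficients in all degrees $l+2k$, $k\ge0$. So $\sum_ia_ir_i^{l+2k}=0$ for all $k$, and this Vandermonde system forces $a_i=0$.

(b) \emph{We have $\|\sigma_j(r)-\sigma_j(r')\|^2=o(|r-r'|)$, uniformly on compact subintervals of $(0,\infty)$.} Since $d\ge2$, the standard Bessel estimates give $|b_l(t)|+|b_l'(t)|\le C(1+t)^{-1/2}$. With $\eta=|r-r'|$, the squared norm is therefore at most a constant times
\[
\int\frac{\min\{1,\eta^2\lambda^2\}}{1+\lambda}\,d\nu(\lambda)
\le\eta\int\min\{1,\eta\lambda\}\,d\nu(\lambda)=o(\eta).
\]

\emph{Step 2: moving spheres.} For $R=\{r_1<\cdots<r_n\}\subset(0,\infty)$ with $n\ge2$, let
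\[
V_R=\overline{\spn}\{K_x:|x|\in R\}=\bigoplus_j\spn\{\sigma_j(r):r\in R\},
\qquad V_R^+=V_R+\R K_0.
\]
The projections $P_R$ and $P_R^+$ onto these spaces belong to $\cG$. Move one radius, without meeting $0$ or another radius, to obtain a set $R'$. Divide the motion into $k$ equal steps and multiply the projections $P^+$ of the successive sets. On each $\cH_j$ this product has the form considered in Lemma \ref{LSLIDE}. By (a) and (b), its factor (\ref{EFAC}) tends to $1$ as $k\to\infty$. The products are contractions, so they converge strongly to $UP_R^+\in\cG$, where $U$ is an isometry of $V_R^+$ onto $V_{R'}^+$. The reverse motion gives $U^{-1}$.

Sequences of such motions that return to $R$ thus give a group $G$ of isometries $U$ of $V_R^+$ with $UP_R^+\in\cG$. They fix $K_0$ and preserve the $n$-dimensional space
\[
F_R=V_R^+\cap\cH_0\cap K_0^\perp.
\]
We claim that each orbit of $G$ in $F_R$ is dense in its sphere. By (a), the projections $f_i$ of $\sigma_0(r_i)$ onto $K_0^\perp$ form a basis of $F_R$. Let $g_1,\ldots,g_n$ be the dual basis. Fix $i<n$, and let $W$ be spanned by $K_0$ and the $\sigma_0(r_k)$ with $k\ne i,i+1$. By (a) and (b), the path $N_W(\sigma_0(r))$, $r_i\le r\le r_{i+1}$, is simple and is not contained in a plane. Its transports are the actions on $\cH_0$ of motions of the two radii inside $[r_i,r_{i+1}]$. Its endpoints span $\Pi_i=\spn\{g_i,g_{i+1}\}$. By Lemma \ref{LROT}, $G$ therefore realizes all rotations of $\Pi_i$, extended by the identity on $F_R\ominus\Pi_i$.

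Let $z=\sum_if_i$, so that $\langle z,g_i\rangle=1$ for all $i$. In the closure of a given orbit, choose $y$ maximizing $\langle y,z\rangle$. For each $i$, the vector $P_{\Pi_i}y$ must be a nonnegative multiple of $P_{\Pi_i}z$. Hence $\langle y,g_i\rangle=\langle y,g_{i+1}\rangle\ge0$ for all $i<n$, and $y$ is a nonnegative multiple of $z$. So any two orbit closures on the same sphere meet. As $G$ is a group of isometries, they coincide, which proves the claim.

\emph{Step 3: removing one direction.} By (a), $K_0\notin V_R$. Hence $P_R=P_R^+-u_R\otimes u_R$, where $u_R$ is the normalization of $K_0-P_RK_0$ and lies in $\R K_0\oplus F_R$. For every $U\in G$,
\begin{equation}\label{ECONJ}
P_R^+-Uu_R\otimes Uu_R=(UP_R^+)\,P_R\,(U^{-1}P_R^+)\in\cG.
\end{equation}
Let $R$ run through an increasing sequence of finite sets with dense union. Then $P_R$ and $P_R^+$ converge strongly to the identity, and $\langle u_R,K_0\rangle=\dist(K_0,V_R)\to0$. The union of the spaces $F_R$ is dense in the infinite dimensional space $E=\cH_0\cap K_0^\perp$. Given a unit vector $v\in E$, Step 2 allows us to choose $U$, depending on $R$, so that $Uu_R\to v$. Then (\ref{ECONJ}) gives
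\[
I-v\otimes v\in\cG\qquad\text{for all unit vectors $v\in E$}.
\]
For $z\in E$ and a closed subspace $V\subset E$, the vector $P_Vz$ is obtained from $z$ by removing its component along $z-P_Vz$. So for each $y\perp E$, the function $z\mapsto\Omega(y+z)$ on $E$ satisfies (\ref{EP}) for the dictionary $E\setminus\{0\}$. By Theorem \ref{TTHIN} and Lemma \ref{LORD}, it is radial nondecreasing.

\emph{Step 4: reflections.} We now use an argument of a familiar kind; compare \cite{EP}. For $v\ne0$, let $\tau_v$ be the reflection in $v^\perp$, and put
\[
\cN=\{0\}\cup\{v\ne0:\Omega\circ\tau_v=\Omega\}.
\]
By Step 3, $E\subset\cN$. The origin of $\R^d$ plays no special role, so $\cN$ also contains all translates of the functions in $E$. Since $\tau_v$ is an involution, $v\in\cN$ is equivalent to $\tau_v\in\cG$, and hence $\cN$ is closed. It is invariant under $\tau_a$ for nonzero $a\in\cN$, because $\tau_{\tau_av}=\tau_a\tau_v\tau_a$. If the angle between $a,b\in\cN$ is not a rational multiple of $\pi$, then $\tau_a\tau_b$ is an irrational rotation of their span, so this span lies in $\cN$.

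Let $A$ be a maximal linear subspace with $E\subset A\subset\cN$; it is closed. Suppose that a unit vector $b\in\cN$ is not orthogonal to $A$. Near every point of the unit sphere of $A$, the function $a\mapsto\langle a,b\rangle$ takes a nondegenerate interval of values. So $\spn\{a,b\}\subset\cN$ for a dense set of unit vectors $a\in A$. It follows that $A+\R b\subset\cN$, and $b\in A$. Thus $\cN\subset A\cup A^\perp$.

Since $\nu$ is not a point mass, there is a real radial function $g$ with two nonzero values and $\int g\,d\rho=0$. It corresponds to an element of $E$. Its translates correspond to $e^{-i\langle\xi,x\rangle}g(\xi)$, $x\in\R^d$. They form a connected subset of $\cN\setminus\{0\}$, so they all lie in $A$. They span a dense subspace, because $g$ vanishes nowhere and a finite measure is determined by its Fourier transform. Hence $A=\cH$. Any two distinct vectors of equal norm are exchanged by a reflection, so $\Omega$ is radial. It is nondecreasing on $E$ by Step 3, and (\ref{ERAD}) follows.

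\emph{Step 5: exact control.} Fix $w\in\cH$, and let $B$ be the closure of $\{z:w\reach z\}$. The function equal to $0$ on $B$ and to $1$ elsewhere is lower semicontinuous and satisfies (\ref{EP}). By Steps 1--4, $B$ contains the ball of radius $\|w\|$. As usual in control theory, we finish by finding an open set from which the target can be reached.

The kernel sections are linearly independent. To see this, translate one of the points in a linear relation to the origin, project onto $\cH_0$, and use (a). Now let $v=\sum_{i=1}^nc_iK_{x_i}$ with distinct $x_i$, nonzero $c_i$, and $\|v\|<\|w\|$. Let $V$ be the span of these sections, let $W_i$ be the span of all but the $i$-th, and put $a_i=N_{W_i}(K_{x_i})$. The $a_i$ form a basis of $V$, and $\langle v,a_i\rangle\ne0$. For $x$ near $x_i$, the chain $P_VP_{W_i+\R K_x}$ acts on $V$ as
\[
M_i(\lambda)=I-(1-\lambda)\,a_i\otimes a_i,\qquad\lambda=\langle a_i,N_{W_i}(K_x)\rangle^2.
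\]
By continuity and independence, $\lambda$ takes all values in an interval $(1-\varepsilon,1]$. The map
\[
(\lambda_1,\ldots,\lambda_n)\mapsto M_n(\lambda_n)^{-1}\cdots M_1(\lambda_1)^{-1}v
\]
has the independent partial derivatives $-\langle v,a_i\rangle a_i$ at $(1,\ldots,1)$. By the inverse function theorem, there is a nonempty open subset $O$ of $V$ whose elements $v'$ satisfy $v'\reach v$ and $\|v'\|<\|w\|$. Since $O\subset B$, there is $z$ with $w\reach z$ and $P_Vz\in O$. Hence $w\reach v$.
\end{proof}

\section{Representer theorem: a necessary and sufficient condition for a given dictionary}

A converse to the representer theorem also needs a sufficient supply of error terms.

\begin{mydef}
A family $\cF$ is \emph{localizing} if, for every data subspace $V\ne\cH$ and every nonzero $v\in V$, it contains functionals $J_k=F_k+\Omega$ whose representers span $V$ and whose error terms, viewed as functions $F_k$ on $\cH$, are finite at $v$ and satisfy
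\begin{equation}\label{ELOC}
\inf_{u\in V}F_k(u)-F_k(v)\to0,\qquad
\inf_{u\in V,\ \|u-v\|\ge\varepsilon}F_k(u)-F_k(v)\to+\infty
\end{equation}
as $k\to\infty$, for every $\varepsilon>0$.
\end{mydef}

\begin{thm}\label{TMAIN}
Let the dictionary be controllable, for instance by Theorem \ref{TTHIN} or Theorem \ref{TISO}. Let $\Omega:\cH\to\R\cup\{+\infty\}$ be arbitrary, and let $\cF$ be a family of functionals (\ref{EJ}) with regularizer $\Omega$, each of which has a minimizer.
\begin{enumerate}
\item If (\ref{EM}) holds, then $\cF$ admits a linear representer theorem.
\item If $\cF$ contains all interpolation functionals with representers in $\cD$ and $\ell\le m$, then it admits a linear representer theorem if and only if (\ref{EM}) holds.
\item Let $\cF$ be localizing and $\Omega$ bounded below. If $\cF$ admits a linear representer theorem, then the lower semicontinuous envelope of $\Omega$ is radial nondecreasing.
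\end{enumerate}
In cases 2 and 3, if $\Omega$ is lower semicontinuous, then $\cF$ admits a linear representer theorem if and only if (\ref{ERAD}) holds.
\end{thm}

\begin{proof}
Let $V$ be the span of the representers of $J$. The error term has the same value at $w$ and at $P_Vw$. If (\ref{EM}) holds, then so does (\ref{EP}), and the projection of a minimizer is a minimizer. This proves the first part.

For the interpolation functional defined by $w_0$, the only point of $V$ with finite error is $P_Vw_0$. If $\Omega(w_0)<+\infty$, a representer theorem makes this point a minimizer, so $\Omega(P_Vw_0)\le\Omega(w_0)$. Thus (\ref{EP}) holds, and Lemma \ref{LORD} proves the second part.

For the third part, let $\overline\Omega$ be the envelope. Let $V\ne\cH$ be a data subspace, and suppose that $\Omega(w)<+\infty$ and $v=P_Vw\ne0$. Take $J_k$ as in (\ref{ELOC}), with minimizers $v_k\in V$. Since $F_k(w)=F_k(v)$,
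\[
F_k(v_k)-F_k(v)+\Omega(v_k)\le\Omega(w).
\]
As $\Omega$ is bounded below, the second condition in (\ref{ELOC}) gives $v_k\to v$. The first then gives $\overline\Omega(v)\le\liminf\Omega(v_k)\le\Omega(w)$. So the lower semicontinuous function $\overline\Omega\circ P_V$ is at most $\Omega$ on the open set $\{w:P_Vw\ne0\}$, and hence it is at most $\overline\Omega$ there. A chain that ends at a nonzero vector never passes through zero. By controllability, $\overline\Omega(v)\le\overline\Omega(w)$ whenever $v\in\cC$ and $0<\|v\|<\|w\|$. The end of the proof of Lemma \ref{LORD} now shows that $\overline\Omega$ is radial nondecreasing. The last assertion follows from the three parts and Lemma \ref{LORD}.
\end{proof}

Condition (\ref{EM}) gives no upper bound on $\Omega$ outside $\cC$. In an RKHS, one may raise a regularizer arbitrarily on the functions that are not finite kernel expansions. The following cases show the scope of the theorem.

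\begin{itemize}
\item \emph{Unrestricted measurements.} Let $\cD=\cH\setminus\{0\}$ and $m=1$. Then $\cC=\cH$, and part 2 is the characterization of \cite{YCSS}. Part 3 contains the converse of \cite{DS}, whose family includes $\gamma f(\langle w,p\rangle)+\Omega(w)$ for all $p$ and $\gamma$, with $f$ uniquely minimized at $1$.\footnote{As in the proof in \cite{DS}, we take this to mean that $f(z_k)\to\min f$ forces $z_k\to1$.} There, the choice $p=0$ shows that $\Omega$ is bounded below, and $p=v/\|v\|^2$, $\gamma=k$ gives (\ref{ELOC}).

\item \emph{Small dictionaries.} In $\ell^2$, with $m=\infty$, the curve $\{(1,t,t^2,\ldots):0\le t\le\varepsilon\}$ is controllable for each $\varepsilon\in(0,1)$, since it is smooth and has dense span. If $\dim\cH\ge3$, any open ball that omits the origin is controllable with $m=2$, since then $\cC=\cH$.

\item \emph{Regression.} Let $L(y,z)=\widetilde L(y-z)$, where $\widetilde L(0)=0$ and $\inf_{|t|\ge\varepsilon}\widetilde L(t)>0$ for all $\varepsilon>0$. The family (\ref{EL}) is localizing for each single value $\gamma>0$. Indeed, choose points $x_i$ whose sections form a basis of $V$, and repeat each pair $(x_i,v(x_i))$ exactly $k$ times.

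\item \emph{Logistic loss.} The same holds for $L(y,z)=\log(1+e^{-yz})$ with labels $\pm1$. With $z_i=v(x_i)$, use $k$ negative and $\lceil ke^{z_i}\rceil$ positive labels at $x_i$. The total loss at $x_i$ is convex, its derivative at $z_i$ lies in $[-1,1]$, and its second derivative on $[z_i-1,z_i+1]$ is at least $ck$ for some $c>0$. This gives (\ref{ELOC}).

\item \emph{Hinge loss.} Some condition on the error terms is needed. Let $K(x,x)\le1$ and $L(y,z)=\max\{0,1-yz\}$ with labels $\pm1$. For $\Omega(w)=\|w\|$, the functional (\ref{EL}) is affine on each radius of the unit ball. So it has a minimizer in the span of the representers with norm $0$ or at least $1$. This point remains a minimizer if $\Omega$ is raised in any way on $\{0<\|w\|<1\}$. Thus (\ref{ERAD}) is not necessary for this family, although it is necessary for the hinge loss with unrestricted measurements \cite{DS}.
\end{itemize}

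\begin{cor}\label{CKER}
The dictionary of $K$ is controllable in each of the following cases:
\begin{enumerate}
\item $K$ is a $C^1$ kernel on a connected open subset of $\R^d$, with $K(x,x)>0$ for all $x$ and with an infinite dimensional RKHS;
\item $K$ is a nonzero continuous isotropic kernel on $\R^d$, $d\ge2$, and $K_0$ is integrable.
\end{enumerate}
In particular, let $\Omega$ be lower semicontinuous and bounded below, and suppose that all the functionals $\sum_i(y_i-w(x_i))^2+\Omega(w)$ have minimizers. Then they admit a linear representer theorem if and only if (\ref{ERAD}) holds.
\end{cor}

\begin{proof}
In the first case, for nearby points $x,y$ and $x_t=x+t(y-x)$,
\[
\|K_y-K_x\|^2=\int_0^1\bigl\langle\nabla_2K(y,x_t)-\nabla_2K(x,x_t),\,y-x\bigr\rangle\,dt=o(|y-x|),
\]
uniformly on compact sets. Hence $x\mapsto K_x$ maps polygonal paths to thin paths. Also $\cC=\spn\cD$ is dense, so Theorem \ref{TTHIN} applies. The second case follows from Theorem \ref{TISO}, and the last assertion from Theorem \ref{TMAIN}.
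\end{proof}

For two standard families of kernels, Corollary \ref{CKER} covers the whole range in which the converse is true.

\begin{thm}\label{TSHARP}
Let $K(x,y)=\phi(x-y)$ on $\R^d$.
\begin{enumerate}
\item For the Mat\'ern kernel, $\widehat\phi(\xi)=(1+|\xi|^2)^{-s}$ with $s>d/2$, the dictionary is controllable if and only if $s>1$.
\item For $\phi(x)=e^{-|x|^\alpha}$ with $0<\alpha\le2$, it is controllable if and only if $d\ge2$ or $\alpha>1$.
\end{enumerate}
In all the remaining cases, the equivalent norm $\Omega(w)=\|w\|+\sup_x|w(x)|$ is not radial but satisfies (\ref{EP}), so it gives a linear representer theorem whenever minimizers exist.
\end{thm}

\begin{proof}
All these functions $\phi$ are continuous, radial and integrable. For $d=1$, they are $C^1$ when $s>1$ or $\alpha>1$. So Corollary \ref{CKER} gives the positive statements.

In the remaining cases $d=1$, and $1/\widehat\phi(\xi)=\psi(\xi^2)$ for a Bernstein function
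\[
\psi(\lambda)=a+b\lambda+\int_0^\infty(1-e^{-t\lambda})\,d\mu(t),\qquad a,b\ge0,\quad\mu\ge0.
\]
For $\psi(\lambda)=(1+\lambda)^s$ with $s\le1$ this is classical. For $\alpha\le1$, the function $e^{-|x|^\alpha}$ is a mixture of the functions $e^{-c|x|}$, $c>0$. So $\widehat\phi(\xi)$ is a mixture of the functions $2c/(c^2+\xi^2)$, and hence a Stieltjes function of $\xi^2$. The reciprocal of a nonzero Stieltjes function is a Bernstein function \cite[Theorem 7.3]{SSV}.

The RKHS consists of the continuous $w\in L^2(\R)$ for which the squared norm $\|w\|^2=\frac1{2\pi}\int|\widehat w|^2/\widehat\phi$ is finite \cite[Theorem 10.12]{Wen}. Let $g_t\ge0$ be the heat kernel, with $\widehat g_t(\xi)=e^{-t\xi^2}$. By Plancherel's theorem,
\[
\|w\|^2=a\int w^2+b\int(w')^2
+\frac12\iiint g_t(x-y)\,(w(x)-w(y))^2\,dx\,dy\,d\mu(t),
\]
where the second term is omitted if $b=0$. As with any Dirichlet form, truncating $w$ at levels $\pm M$ does not increase this expression. Let $V=\spn\{K_{x_i}\}$ and $M=\max_i|w(x_i)|$. The function $P_Vw$ is the unique interpolant of least norm, so it equals its own truncation. Hence $\sup|P_Vw|\le M\le\sup|w|$, and $\Omega$ satisfies (\ref{EP}).

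Functions in $\cH$ vanish at infinity, so $\sup|w|$ is attained. By the Cauchy--Schwarz inequality, $\sup|w|\le\sqrt{\phi(0)}\,\|w\|$, with equality exactly for multiples of a kernel section. The sections are linearly independent since $\widehat\phi>0$, so the inequality is strict for $K_0+K_1$. Thus $\Omega$ is not radial, and by Lemma \ref{LORD} the dictionary is not controllable.
\end{proof}

For $e^{-|x-y|}$ on the line, the bound $\sup|P_Vw|\le\max_i|w(x_i)|$ is the known Lebesgue constant condition of \cite{SZH}. This kernel satisfies $\|K_x-K_y\|^2\le2|x-y|$, so its dictionary is connected by paths of finite area and of H\"older exponent $1/2$. Neither property can therefore replace thinness in Theorem \ref{TTHIN}.

\section{Conclusions}

The necessity of radial nondecreasing regularizers, proved in \cite{AMP,DS,YCSS} by using all linear measurements, already follows from the measurements that a kernel method actually makes. This holds for $C^1$ kernels of infinite rank on connected open sets and for integrable isotropic kernels in at least two variables. Without semicontinuity, the exact condition is (\ref{EM}). We have determined exactly when the converse holds among dictionaries connected by thin paths, and within the Mat\'ern and powered exponential families. We do not have a criterion for every kernel. In particular, our results do not decide rough kernels that are not isotropic, such as $e^{-\|x-y\|_1}$ with $d\ge2$, or rough isotropic kernels for which $\nu$ has discrete support.

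\end{document}
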